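\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[2-recurrence with nonrecurrent squares]{An elementary construction of a set of 2-recurrence with nonrecurrent squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S$ of integers is a set of $d$-recurrence if each set $A$ of positive measure in a probability measure preserving system satisfies $\mu(A\cap T^{-s}A\cap\dots\cap T^{-ds}A)>0$ for some $s\in S$. Griesmer found a set of $2$-recurrence whose squares fail to be a set of $1$-recurrence.

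We give a short proof of this theorem, in which the structure theory of multiple ergodic averages is replaced by one estimate based on Gauss sums. A variant of the argument treats $d$-recurrence and $d$th powers for every $d\geq 2$.
\end{abstract}

\maketitle

\section{Background and motivation}

By a \emph{system} $(X,\mathcal B,\mu,T)$ we mean a probability space with an invertible measure preserving transformation. Given $d\in\N$, we call $S\subseteq\Z$ a \emph{set of $d$-recurrence} if, in every system, each $A\in\mathcal B$ of positive measure satisfies
\[
\mu(A\cap T^{-s}A\cap\dots\cap T^{-ds}A)>0\qquad\text{for some }s\in S.
\]
When $d=1$ we speak of a \emph{set of measurable recurrence}. We write $S^{\wedge d}$ for $\{s^d:s\in S\}$.

If $S$ is a set of $d$-recurrence, then $S^{\wedge d}$ is recurrent for every rotation of a finite dimensional torus. This is a result of Frantzikinakis, Lesigne, and Wierdl \cite{FLW06}, who asked whether $S^{\wedge d}$ must be a set of measurable recurrence; see also \cite{FLW09} and \cite[Problem 5]{Fr}. Griesmer \cite{Gr} showed that the answer is negative for $d=2$.

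\begin{theorem}[Griesmer]\label{thm:Main}
For some set of $2$-recurrence $S\subseteq\Z$, the set $S^{\wedge2}$ is not a set of measurable recurrence.
\end{theorem}

The proof in \cite{Gr}, which is the only earlier one known to us, evaluates weighted multiple ergodic averages. It uses characteristic factors for polynomial averages, a reduction to totally ergodic nilsystems and then to affine systems, and a limit formula involving joinings of tori. The proof given here needs none of these. It estimates the corresponding averages directly in $\Z/p\Z$. Apart from textbook facts, its only input is Roth's theorem in the counting form due to Varnavides. Some such input is unavoidable, since the existence of a set of $2$-recurrence not containing $0$ already implies Roth's theorem.

Two ideas are taken from \cite{Gr}. The first is to choose integers whose squares lie in a set like that of Kriz's example \cite{Kriz}. The second is to count progressions with a weight that annihilates a few dangerous frequencies. Our nonrecurrent sets are built from level sets of cosine sums, as are Ruzsa's niveau sets \cite{Ruzsa}. We combine them by multiplying signs, which is a form of the gluing argument of Kriz and Ruzsa (see \cite{GrKriz} for an exposition). What is new is the direct proof that there are few dangerous frequencies, together with a choice of rational rotations that lets us write down the whole example at once.

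\subsection{Outline of the article}
In \S\ref{sec:Construction} we define the finite pieces of the example, state their recurrence property as Lemma \ref{lem:Piece}, and deduce Theorem \ref{thm:Main}. Section \ref{sec:Fourier} contains the Fourier estimate, and \S\ref{sec:PieceProof} uses it to prove Lemma \ref{lem:Piece}. This completes the proof of Theorem \ref{thm:Main}. The supplementary \S\ref{sec:Remarks} extends the theorem to all $d\geq2$ and to more general patterns, two cases left open in \cite[\S16]{Gr}.

\section{Assembling the example from finite pieces}\label{sec:Construction}

Throughout, $p$ is an odd prime and $\Z_p=\Z/p\Z$. For $B\subseteq\Z_p$, let $N(B)$ be the number of pairs $(x,n)\in\Z_p^2$ with $x,x+n,x+2n\in B$. We allow $n=0$.

\begin{theorem}[Roth \cite{Roth}, Varnavides \cite{Var}]\label{thm:Roth}
For each $\delta>0$ there is a $\kappa(\delta)>0$ such that $N(B)\geq\kappa(\delta)p^2$ for every $p$ and every $B\subseteq\Z_p$ with $|B|\geq\delta p$.
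\end{theorem}

Let $\T=\mathbb R/\Z$, let $\|t\|$ be the distance from $t\in\T$ to $0$, and let $\nu$ denote Haar probability measure on any product of circles. For $r\in\N$, put
\[
\mathbf v_r:=(1,3,\dots,3^{r-1}),\qquad w_r(t):=\sum_{i=0}^{r-1}\|3^it\|.
\]
The function $w_r$ is subadditive. Since $\frac13+\frac19+\dots=\frac12$, we have
\begin{equation}\label{eqn:Small}
w_r(t)\leq\tfrac12\qquad\text{if }\|t\|\leq3^{-r},\text{ or if }t=\pm3^{-j}\text{ with }j\in\N.
\end{equation}

\begin{definition}\label{def:D}
For $k,r\in\N$, let
\[
D(p,r,k):=\bigl\{n\in\Z:|n|<p/2,\ w_r\bigl(\tfrac{n^2}{p}-\tfrac12\bigr)\leq k+1\bigr\}.
\]
\end{definition}

The first lemma says that these sets are nearly sets of $2$-recurrence when $k$ is large, whatever the value of $r$. It is proved in \S\ref{sec:PieceProof}.

\begin{lemma}\label{lem:Piece}
Let $k,r\in\N$ and let $p$ be sufficiently large in terms of $k$ and $r$. If $B\subseteq\Z_p$ contains no progression $x,x+n,x+2n$ with $n\in D(p,r,k)$, then $N(B)\leq8k^{-1/2}p^2$.
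\end{lemma}

The second lemma uses the freedom in $r$ to obstruct recurrence along the squares.

\begin{lemma}\label{lem:Sign}
Let $k\in\N$ and $\varepsilon>0$. There are $r\in\N$, a Borel set $G\subseteq\T^r$ with $\nu(G)>1-\varepsilon$, and a Borel function $\sigma:\T^r\to\{\pm1\}$ such that for all $y\in G$ and $t\in\T$,
\begin{equation}\label{eqn:Sign}
\sigma(y)\,\sigma(y+t\mathbf v_r)=
\begin{cases}
1&\text{if }w_r(t)\leq k+1,\\
-1&\text{if }w_r(t-\frac12)\leq k+1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $h(y)=\sum_{i=1}^{r}\cos2\pi y_i$ and $G=\{y:|h(y)|>2\pi(k+1)\}$. Let $\sigma=1$ where $h\geq0$, and $\sigma=-1$ elsewhere. By the central limit theorem, $\nu(G)>1-\varepsilon$ for large $r$. The first case of \eqref{eqn:Sign} holds because $|h(y+t\mathbf v_r)-h(y)|\leq2\pi w_r(t)$. The entries of $\mathbf v_r$ are odd, so $h(y+t\mathbf v_r)=-h(y+(t-\frac12)\mathbf v_r)$, and the same inequality gives the second case.
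\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Fix $\varepsilon\in(0,1)$. For each $k\in\N$, take $r_k,G_k,\sigma_k$ from Lemma \ref{lem:Sign} with $\nu(G_k)>1-2^{-k}\varepsilon$. Then take a prime $p_k\geq3^{r_k}$ large enough for Lemma \ref{lem:Piece}. Set
\[
D_k:=D(p_k,r_k,k),\qquad q_k:=\prod_{j<k}p_j,\qquad S:=\bigcup_{k\in\N}q_kD_k.
\]

\smallskip
\noindent\emph{$S$ is a set of $2$-recurrence.}
Suppose that in some system there is a set $A$ of measure $\delta>0$ such that $A\cap T^{-s}A\cap T^{-2s}A$ is null for all $s\in S$. After deleting these null sets from $A$, we may assume that all the intersections are empty.

Fix $k$. As $x$ ranges over $X$, the set
\[
B:=\{b\in\Z:0\leq b<p_k/2,\ T^{q_kb}x\in A\}
\]
has average size at least $\delta p_k/2$. Choose $x$ with $|B|\geq\delta p_k/2$, and regard $B$ as a subset of $\Z_{p_k}$. Suppose $b_0,b_1,b_2\in B$ and $n\in D_k$ satisfy $b_1-b_0\equiv b_2-b_1\equiv n\pmod{p_k}$. These three numbers lie in $(-p_k/2,p_k/2)$, so they are equal. Then $T^{q_kb_0}x\in A\cap T^{-s}A\cap T^{-2s}A$ for $s=q_kn\in S$, which is impossible. So Lemma \ref{lem:Piece} applies to $B$, and together with Theorem \ref{thm:Roth} it gives $\kappa(\delta/2)\leq8k^{-1/2}$. This is false for large $k$.

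\smallskip
\noindent\emph{$S^{\wedge2}$ is not a set of measurable recurrence.}
Put $\alpha_j:=1/(q_j^2p_j)$. Let $Y=\prod_{j\in\N}\T^{r_j}$, and let $R$ be the rotation of $Y$ that adds $\alpha_j\mathbf v_{r_j}$ to the $j$th component $y_j\in\T^{r_j}$. For $n\in\Z$ and $y\in Y$, define
\[
\varphi_j(n,y):=\sigma_j(y_j)\,\sigma_j(y_j+n\alpha_j\mathbf v_{r_j}).
\]
As $\alpha_j\leq3^{-r_j}$, \eqref{eqn:Small} and \eqref{eqn:Sign} show that $\varphi_j(1,y)=1$ whenever $y_j\in G_j$. By the Borel--Cantelli lemma, for almost every $y$ the product $\varphi(y):=\prod_j\varphi_j(1,y)$ has only finitely many factors different from $1$. Put $\varphi=1$ on the remaining null set.

Let $X=Y\times\{\pm1\}$ with Haar probability measure $\mu$, and let $T(y,z)=(Ry,\varphi(y)z)$. This defines a system. Since $\sigma_j^2=1$, telescoping gives
\begin{equation}\label{eqn:Orbit}
T^n(y,z)=\Bigl(R^ny,\ z\prod_j\varphi_j(n,y)\Bigr)\qquad\text{for all }n\in\Z\text{ and almost all }y.
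\end{equation}
The set $A:=\bigl(\prod_jG_j\bigr)\times\{1\}$ has measure at least $(1-\varepsilon)/2$.

Let $s=q_kn$ with $n\in D_k$, and let $(y,1)\in A$. We evaluate $\varphi_j(s^2,y)$ using \eqref{eqn:Small} and \eqref{eqn:Sign}.
\begin{itemize}
\item If $j<k$, then $q_jp_j$ divides $s$. So $s^2\alpha_j\in\Z$ and $\varphi_j(s^2,y)=1$.
\item If $j=k$, then $s^2\alpha_j=n^2/p_k$. So $\varphi_j(s^2,y)=-1$, by the definition of $D_k$.
\item If $j>k$, then $|s|<q_j$. So $|s^2\alpha_j|<1/p_j\leq3^{-r_j}$ and $\varphi_j(s^2,y)=1$.
\end{itemize}
By \eqref{eqn:Orbit}, $T^{s^2}$ sends almost every point of $A$ into $Y\times\{-1\}$. Hence $\mu(A\cap T^{-s^2}A)=0$ for every $s\in S$.
\end{proof}

Note that $\mu(A)$ can be made arbitrarily close to $\frac12$, as it can in \cite{Gr}.

\section{Twisted progression counts and Gauss sums}\label{sec:Fourier}

Write $e(t)=\exp(2\pi it)$ and $e_p(x)=e(x/p)$. The symbol $\E$ denotes averaging over variables in $\Z_p$. We use the inner product $\langle f,g\rangle=\E_xf(x)\overline{g(x)}$ and its norm $\|\cdot\|_2$. We first recall a standard form of Bessel's inequality for almost orthogonal vectors (cf.~\cite{Bom}).

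\begin{lemma}\label{lem:Bessel}
Let $u_1,\dots,u_m$ be unit vectors, and let $\gamma\geq0$ satisfy $|\langle u_i,u_j\rangle|\leq\gamma$ for $i\neq j$. If $\|f\|_2\leq1$, then $\sum_i|\langle f,u_i\rangle|^2\leq1+m\gamma$.
\end{lemma}

\begin{proof}
Let $z_i=\langle f,u_i\rangle$ and $Z=\sum|z_i|^2=\langle f,\sum z_iu_i\rangle$. By Cauchy--Schwarz,
\[
Z^2\leq\Bigl\|\sum z_iu_i\Bigr\|_2^2\leq Z+\gamma\Bigl(\sum|z_i|\Bigr)^2\leq(1+m\gamma)Z.\qedhere
\]
\end{proof}

Given $f:\Z_p\to[0,1]$ and $a\in\Z_p$, define the twisted progression count
\begin{equation}\label{eqn:I}
I(a):=\E_{x,n}\,e_p(an^2)f(x)f(x+n)f(x+2n).
\end{equation}
The point of the next lemma is that the bound on the number of exceptional frequencies does not depend on $L$.

\begin{lemma}\label{lem:Sparse}
Let $k,L\in\N$ and let $p$ be sufficiently large in terms of $k$ and $L$. For every $f:\Z_p\to[0,1]$ there is a set $\Gamma\subseteq\Z_p$ with $|\Gamma|\leq2k$ such that
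\[
\sum_{a\in E}|I(a)|\leq7k^{-1/2}\qquad\text{whenever }E\subseteq\Z_p\setminus\Gamma\text{ and }|E|\leq L.
\]
\end{lemma}

\begin{proof}
For $a,b\in\Z_p$, let
\[
Q(a,b):=\E_xf(x)e_p(ax^2+bx),\qquad W(a):=\sum_{b\in\Z_p}|Q(a,b)|^3.
\]
The identity $n^2=\frac12x^2-(x+n)^2+\frac12(x+2n)^2$ in $\Z_p$ and orthogonality of characters give $I(a)=\sum_bQ(a/2,b)^2\,Q(-a,-2b)$. By the AM--GM inequality,
\begin{equation}\label{eqn:IW}
|I(a)|\leq\tfrac23W(a/2)+\tfrac13W(-a).
\end{equation}

Order the $p^2$ pairs $(a,b)$ so that the corresponding values of $|Q|$ are $\lambda_1\geq\lambda_2\geq\cdots$. The inner product of two distinct functions of the form $e_p(ax^2+bx)$ is either $0$ or a normalized Gauss sum, of modulus $p^{-1/2}$. Lemma \ref{lem:Bessel} therefore gives $m\lambda_m^2\leq1+mp^{-1/2}$. Thus $\lambda_m^2\leq2/m$ or $\lambda_m^2\leq2p^{-1/2}$, and in both cases
\begin{equation}\label{eqn:Cubes}
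\lambda_m^3\leq3m^{-3/2}+2p^{-1/4}\lambda_m^2.
\end{equation}

Let $\Gamma_0$ be the set of first coordinates of the first $k$ pairs. Suppose $E'\subseteq\Z_p\setminus\Gamma_0$ and $|E'|\leq L$. Sum \eqref{eqn:Cubes} over the pairs $(a,b)$ with $a\in E'$. Parseval's identity gives $\sum_b|Q(a,b)|^2\leq1$ for each $a$, so
\[
\sum_{a\in E'}W(a)\leq\sum_{m>k}3m^{-3/2}+2Lp^{-1/4}\leq6k^{-1/2}+2Lp^{-1/4}\leq7k^{-1/2}
\]
when $p$ is large. Now let $\Gamma=\{2a:a\in\Gamma_0\}\cup\{-a:a\in\Gamma_0\}$. The lemma follows from \eqref{eqn:IW} and the last bound, applied with $E'=E/2$ and with $E'=-E$.
\end{proof}

\section{Proof of Lemma \ref{lem:Piece}}\label{sec:PieceProof}

We count the progressions in $B$ with a weight that is supported on $D(p,r,k)$ and annihilates the exceptional frequencies of Lemma \ref{lem:Sparse}. This weight plays the role of the cylinder functions in \cite[Lemma 3.9]{Gr}.

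\begin{proof}
Fix a smooth function $\tau:\T\to[0,\infty)$ with integral $1$, supported in $\{t:\|t\|\leq3^{-r}\}$. Choose $M\in\N$ with $\sum_{|a|>M}|\hat\tau(a)|\leq k^{-1/2}$. Let $p>2M$ be large enough for Lemma \ref{lem:Sparse} with $L=2M$. These choices depend only on $k$ and $r$.

Let $B$ be as in Lemma \ref{lem:Piece}, and let $\Gamma$ be the set that Lemma \ref{lem:Sparse} provides for $f=1_B$. List the nonzero integers in $[-M,M]$ whose residues lie in $\Gamma$ as $a_1,\dots,a_l$, so that $l\leq2k$. For each $i$, let $\theta_i=3^{-j}$, where $3^j$ is the least power of $3$ not dividing $a_i$. Then $a_i\theta_i\equiv\pm\frac13\pmod1$. Define
\[
g(t):=3^{-l}\sum_{\omega\in\{-1,0,1\}^l}\tau\Bigl(t-\frac12-\sum_{i=1}^l\omega_i\theta_i\Bigr).
\]
Its Fourier coefficients are
\[
\hat g(a)=(-1)^a\,\hat\tau(a)\prod_{i=1}^l\frac{1+2\cos2\pi a\theta_i}{3}.
\]
Hence $\hat g(0)=1$, $\hat g(a_i)=0$ for each $i$, and $|\hat g|\leq|\hat\tau|\leq1$.

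If $g(t)\neq0$, then $t-\frac12$ is a sum of at most $2k+1$ terms covered by \eqref{eqn:Small}, so $w_r(t-\frac12)\leq k+1$. Consequently $g(n^2/p)=0$ unless $n$ is congruent to an element of $D(p,r,k)$. The hypothesis on $B$ now gives
\[
0=\E_{x,n}\,g(n^2/p)f(x)f(x+n)f(x+2n)=\sum_{a\in\Z}\hat g(a)I(a).
\]
We isolate the term $a=0$, and use Lemma \ref{lem:Sparse} and the bound $|I|\leq1$ for the others:
\[
\frac{N(B)}{p^2}=I(0)\leq\sum_{\substack{0<|a|\leq M\\ a\bmod p\,\notin\,\Gamma}}|I(a)|+\sum_{|a|>M}|\hat\tau(a)|\leq8k^{-1/2}.\qedhere
\]
\end{proof}

The proof of Theorem \ref{thm:Main} is now complete.

\section{Remarks}\label{sec:Remarks}

\subsection{Higher powers and more general patterns}
The exponent $2$ was essential only in the proof of Lemma \ref{lem:Sparse}. A different proof of that lemma gives a negative answer to the question of \cite{FLW06}, and to its version in \cite[Problem 5]{Fr}, for every $d\geq2$.

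\begin{theorem}\label{thm:Higher}
Let $d\geq2$. There is a set $S\subseteq\Z$ such that $S^{\wedge d}$ is not a set of measurable recurrence, while for all $c_1,\dots,c_d\in\N$ and every set $A$ of positive measure in any system, some $s\in S$ satisfies
\[
\mu(A\cap T^{-c_1s}A\cap\dots\cap T^{-c_ds}A)>0.
\]
\end{theorem}

In place of Gauss sums we use the following standard consequence of Weyl differencing. Put $\eta_1(p)=0$ and $\eta_d(p)=(p^{-1}+\eta_{d-1}(p))^{1/2}$, so that $\eta_d(p)\to0$ as $p\to\infty$.

\begin{lemma}\label{lem:Weyl}
Let $P\in\Z_p[n]$ have degree $d$, where $1\leq d<p$. For all $b_j\in\Z_p$ and $g_j:\Z_p\to\mathbb C$,
\[
\Bigl|\E_{x,n}\,e_p(P(n))\prod_{j=1}^dg_j(x+b_jn)\Bigr|\leq\eta_d(p)\prod_{j=1}^d\|g_j\|_\infty.
\]
\end{lemma}

\begin{proof}
We may assume that $|g_j|\leq1$ and, after substituting $x-b_dn$ for $x$, that $b_d=0$. If $d=1$ the average is $0$. If $d>1$, Cauchy--Schwarz in $x$ bounds the square of its modulus by
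\[
\E_h\Bigl|\E_{x,n}\,e_p\bigl(P(n+h)-P(n)\bigr)\prod_{j<d}g_j(x+b_jn+b_jh)\overline{g_j(x+b_jn)}\Bigr|.
\]
For $h\neq0$ the polynomial $P(n+h)-P(n)$ has degree $d-1$. By induction, the display is at most $p^{-1}+\eta_{d-1}(p)$.
\end{proof}

The next proof replaces $f$ by dual functions, a device familiar from work on polynomial progressions such as \cite{PP}. The orthogonality it exploits is akin to that in Szegedy's higher order Fourier decompositions \cite{Szegedy}.

\begin{lemma}\label{lem:SparseHigher}
Let $d\geq2$ and let $c_0,\dots,c_d\in\Z_p$ be distinct. Lemma \ref{lem:Sparse} remains true when \eqref{eqn:I} is replaced by $I(a):=\Lambda_a(f,\dots,f)$, where
\[
\Lambda_a(f_0,\dots,f_d):=\E_{x,n}\,e_p(an^d)\prod_{j=0}^df_j(x+c_jn).
\]
The required size of $p$ depends only on $d$, $k$, and $L$.
\end{lemma}

\begin{proof}
We show that the $m$th largest of the numbers $|I(a)|$ is less than $\lambda:=3m^{-3/2}$ once $p$ is large in terms of $d$ and $m$. This suffices: let $\Gamma$ consist of $k$ frequencies at which $|I|$ is largest, and sum the bounds for $k<m\leq k+L$.

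Suppose instead that $|I(a)|\geq\lambda$ for all $a$ in a set $\Theta$ of size $m$. In particular $\lambda\leq1$. For each $a\in\Theta$, start with $(f_0,\dots,f_d)=(f,\dots,f)$, and alter the entries $i=0,1,2$ in turn as follows. With the current entries, $\Lambda_a=\langle f,F_{i,a}\rangle$, where
\[
\overline{F_{i,a}(x)}=\E_n\,e_p(an^d)\prod_{j\neq i}f_j\bigl(x+(c_j-c_i)n\bigr).
\]
Replace the $i$th entry by $u_{i,a}:=F_{i,a}/\|F_{i,a}\|_2$. The new value of $\Lambda_a$ is $\|F_{i,a}\|_2$, and the old value is $\langle f,u_{i,a}\rangle$ times the new one. Thus $|\Lambda_a|$ never decreases, and $\|F_{i,a}\|_2\geq\lambda$ at each step. It follows that $u_{0,a},u_{1,a},u_{2,a}$ are bounded pointwise by $\lambda^{-1},\lambda^{-2},\lambda^{-4}$, respectively.

The pair $(x+c_1n,x+c_2n)$ is uniformly distributed on $\Z_p^2$, and $|f|\leq1$. By Cauchy--Schwarz, the final value of $\Lambda_a$ is therefore at most $\|u_{0,a}\|_2\|u_{1,a}\|_2\|u_{2,a}\|_2=1$. Hence
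\begin{equation}\label{eqn:Three}
\lambda\leq|I(a)|\leq\prod_{i=0}^2|\langle f,u_{i,a}\rangle|.
\end{equation}

Let $a,a'\in\Theta$ be distinct. Expand $\E_x\overline{F_{i,a}(x)}F_{i,a'}(x)$, calling the two inner variables $n$ and $n+h$. For each fixed $h$ we obtain an average as in Lemma \ref{lem:Weyl}, with $P(n)=an^d-a'(n+h)^d$ and $\prod_j\|g_j\|_\infty\leq\lambda^{-6}$. So
\[
|\langle u_{i,a},u_{i,a'}\rangle|\leq\lambda^{-8}\eta_d(p)\leq1/m
\]
for large $p$. Now \eqref{eqn:Three}, the AM--GM inequality, and Lemma \ref{lem:Bessel} give
\[
3^{2/3}=m\lambda^{2/3}\leq\frac13\sum_{i=0}^2\sum_{a\in\Theta}|\langle f,u_{i,a}\rangle|^2\leq2,
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Higher}]
Replace $n^2$ by $n^d$ in Definition \ref{def:D} and in \S\ref{sec:PieceProof}, and use Lemma \ref{lem:SparseHigher} in place of Lemma \ref{lem:Sparse}. The argument of \S\ref{sec:PieceProof} then proves the following, for $p$ large in terms of $d,k,r$.
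\begin{itemize}
\item[($*$)] Let $c_0,\dots,c_d\in\Z_p$ be distinct. If $B\subseteq\Z_p$ contains no pattern $\{x+c_jn:0\leq j\leq d\}$ with $n\in D(p,r,k)$, then it contains this pattern for at most $8k^{-1/2}p^2$ pairs $(x,n)\in\Z_p^2$.
\end{itemize}
Define $S$ as in \S\ref{sec:Construction}, with $p_k\geq\max(k,3^{r_k})$ large enough for ($*$), and put $\alpha_j=1/(q_j^dp_j)$. The proof of nonrecurrence goes through with $s^d,n^d$ in place of $s^2,n^2$.

For recurrence, suppose that $\mu(A)=\delta>0$ and that the intersections in the theorem are null for all $s\in S$. Adding new coefficients in place of repeated ones, we may assume that $0=c_0<c_1<\dots<c_d$. Replacing $T$ by a power, we may assume that $\sum_{j=1}^dm_jc_j=1$ for some integers $m_j$. As before, we may also assume that the intersections are empty. Put $\beta=(2c_d\sum_j|m_j|)^{-1}$. For $k>c_d$, choose $x\in X$ so that
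\[
B:=\{b\in\Z:0\leq b<\beta p_k,\ T^{q_kb}x\in A\}
\]
has at least $\delta\beta p_k$ elements.

Suppose $b_0,\dots,b_d\in B$ and $n\in D_k$ satisfy $b_j-b_0\equiv c_jn\pmod{p_k}$ for all $j$. The integer $n':=\sum_jm_j(b_j-b_0)$ is congruent to $n$ and satisfies $|n'|<p_k/(2c_d)$. So $n'=n$, and then $b_j-b_0=c_jn$ in $\Z$, since both sides lie in $(-p_k/2,p_k/2)$. This places $T^{q_kb_0}x$ in one of the empty intersections. Hence ($*$) applies to $B$.

The counting form of Szemer\'edi's theorem (\cite{Sz}; see \cite[Chapter 11]{TV}) states that for all $\rho>0$ and $C\in\N$ there is a $\kappa(\rho,C)>0$ such that each subset of $\Z_p$ of size at least $\rho p$ contains $x,x+n,\dots,x+Cn$ for at least $\kappa(\rho,C)p^2$ pairs $(x,n)$. We conclude that $\kappa(\delta\beta,c_d)\leq8k^{-1/2}$ for all $k>c_d$, a contradiction.
\end{proof}

\subsection{Recurrence of all orders}
We do not settle the question from \cite{FLW09} of whether $S^{\wedge2}$ must be a set of measurable recurrence when $S$ is a set of $d$-recurrence for every $d$. Our argument needs the degree of the phase in Lemma \ref{lem:Weyl} to be at least the number of functions, so it does not apply to squares when the progressions have more than three terms.

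\end{document}
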